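\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\FM}{\mathbb{F}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\uk}{\underline{k}}

\begin{document}

\title{A short proof of Kumar's criterion modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Juteau and Williamson which reads
off the $p$-smoothness of an attractive fixed point from the numerator of
its equivariant multiplicity. The proof shows that this numerator generates
the annihilator of the cokernel of the equivariant Poincar\'e duality map.
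\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a prime $p$ and an irreducible complex variety $X$ of dimension $n$.
One calls $y \in X$ \emph{$p$-smooth} when the local cohomology
$\HH^\bullet(X, X \setminus \{y\}; \FM_p)$ is one-dimensional and sits in
degree $2n$, and \emph{rationally smooth} when the same is true over $\QM$.
The first property implies the second. A variety has either property if all
of its points do.

Suppose that $X$ is affine and that a torus $T$ acts on it with an
attractive fixed point $x$. Put $U = X \setminus \{x\}$, and write $S$ for
the symmetric algebra over $\ZM$ of the character lattice of $T$. The ratio
of the fundamental class of $X$ to the class of the point $x$ is a rational
function, the equivariant multiplicity. We write it in lowest terms:
\begin{equation}
\label{eq:fraction}
e_xX = \frac{f_x}{\pi}, \qquad f_x, \pi \in S \text{ coprime.}
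\end{equation}

For Schubert varieties, Kumar \cite{Kumar} showed that these functions
determine the smooth and the rationally smooth locus. Arabia \cite{Arabia}
and Brion \cite{Brion} extended his criterion to other torus actions, under
conditions on the tangent weights or on the fixed loci of subtori. Juteau
and Williamson \cite{JW} then discovered that the prime factors of $f_x$
govern $p$-smoothness. Our purpose is to give a short proof of their result.

\begin{theorem}[Juteau--Williamson]
\label{thm:main}
Suppose that $U$ is $p$-smooth and that $\HH_T^\bullet(U;\ZM)$ has no
$p$-torsion. Then
\[
x \text{ is $p$-smooth}
\iff
x \text{ is rationally smooth, } f_x \in \ZM \text{ and } p \nmid f_x .
\]
\end{theorem}

The statement needs one comment. In \cite[Theorem 1.1]{JW} rational
smoothness is not listed on the right-hand side. (All our references to
\cite{JW} are to the arXiv version.) Read literally, that formulation is
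false: Section \ref{sec:elliptic} gives a normal surface which satisfies the
hypotheses and has $f_x = 1$, but is not $p$-smooth for any $p$. The
argument in \cite{JW} starts by passing to the rationally smooth case
\cite[Theorem 6.1]{JW} by means of the rational criterion, and this step
requires a condition on the action. Theorem \ref{thm:main} keeps the
hypotheses of \cite{JW} and restores the missing necessary condition. In the
setting of Brion's rational criterion the shorter formulation is correct,
and our argument gives it too:

\begin{theorem}
\label{thm:subtori}
In the situation of Theorem \ref{thm:main}, suppose that $X^{T'}$ is
irreducible and rationally smooth for every subtorus $T' \subset T$ of
codimension one. Then
\[
x \text{ is $p$-smooth} \iff f_x \in \ZM \text{ and } p \nmid f_x .
\]
\end{theorem}

As in \cite{JW}, a result of Fiebig and Williamson \cite{FW} then yields the
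$p$-smooth locus of Schubert varieties (see Section \ref{sec:schubert}).

We know of two earlier approaches to Theorem \ref{thm:main}. Both start from
the equivariant Borel--Moore homology $M$ of $X$ and use it to compute the
ordinary Borel--Moore homology. In \cite{JW} this is done with a regular
sequence and a spectral sequence, after which a torsion class is found or
ruled out by estimating valuations. Gui, Guo and Lin \cite{GGL} prove more.
For rationally smooth $X$ as in Theorem \ref{thm:main}, they show that the
$p$-part of $f_x$ is the order of the torsion in $\HH^\bullet(U;\ZM_p)$, as
conjectured in \cite{JW}. They obtain their regular sequence from resolution
of singularities, equivariant formality modulo $p$ and the theory of
Cohen--Macaulay modules.

Our proof never computes the ordinary homology, and so needs none of these
tools. (Nor does it recover the formula of \cite{GGL}.) It has two steps.
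Let $\mu \in M$ be the fundamental class, and localise at $p$.
\begin{enumerate}
\item The point $x$ is $p$-smooth if and only if $\mu$ is a basis of $M$
(Lemma \ref{lem:duality}).
\item If $M$ is torsion-free, then $f_x$ generates the annihilator of
$M/S\mu$ (Proposition \ref{prop:ann}).
\end{enumerate}
Both implications of the theorem follow at once. The criterion of Kumar,
Arabia and Brion is not used either.

The first step rests on standard properties of equivariant sheaves
\cite{BL}. The idea of embedding $M$ in its rational version, and of
multiplying by $\pi$ to land in the submodule generated by the class of $x$,
is due to Juteau and Williamson \cite[Lemmas 6.4--6.7]{JW}; we reprove what
we need of it. Our contribution is to see that this identifies the
annihilator, and that by the first step nothing more is required.

\section{Notation}

Varieties carry the classical topology. Throughout, $X$, $x$, $U$ and $n$
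are as in the introduction; $X$ need not be normal. The coefficient ring $k$
is $\ZM$, its localisation $\ZM_{(p)}$, or $\QM$. We put
$S_k = S \otimes k = \HH_T^\bullet(\mathrm{pt};k)$. This is a unique
factorisation domain, and its fraction field $Q$ does not depend on $k$.
Shifts in the grading of $S_k$-modules are suppressed.

We say that $y \in X$ is \emph{$k$-smooth} if
$\HH_\bullet(X, X \setminus \{y\};k)$ is a single copy of $k$, in degree
$2n$. Local homology is finitely generated, so by the universal coefficient
theorem $\ZM_{(p)}$-smooth means the same as $p$-smooth.

\section{Equivariant multiplicities}
\label{sec:eqmult}

This section recalls the definition of $e_xX$. Let $\omega_X$ be the
dualising complex in the equivariant derived category $D_T^b(X;k)$ of
\cite{BL}, and let
\[
M_k = \HH_T^\bullet(X,\omega_X)
\]
be the equivariant Borel--Moore homology. It contains the fundamental class
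$\mu \neq 0$, of degree $-2n$, and the class $\delta$ of the point $x$.
Since $k$ is flat over $\ZM$, we have $M_k = M_\ZM \otimes k$ and
$\HH_T^\bullet(U;k) = \HH_T^\bullet(U;\ZM) \otimes k$.

As $x$ is attractive, some cocharacter $\lambda$ satisfies
$\lim_{t \to 0} \lambda(t) y = x$ for all $y \in X$. Hence $X^T = \{x\}$,
the space $X$ is contractible, and $\HH_T^\bullet(X;k) = S_k$.

The localisation theorem states that, for a subtorus $T' \subset T$, the
push-forward
\begin{equation}
\label{eq:loc}
\HH_T^\bullet(X^{T'}, \omega_{X^{T'}}) \longrightarrow M_k
\end{equation}
becomes bijective once the characters which are non-trivial on $T'$ are
inverted. (Indeed, $X \setminus X^{T'}$ is covered by finitely many open
sets $\{g \neq 0\}$, where $g$ is an eigenfunction whose weight is such a
character, and this weight acts as zero on equivariant cohomology over
$\{g \neq 0\}$. Compare \cite[Section 3]{FW}.) For $T' = T$ it shows that
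$\delta$ is a basis of $M_k \otimes_{S_k} Q$. The \emph{equivariant
multiplicity} is defined by
\begin{equation}
\label{eq:def}
\mu = (e_xX)\, \delta \quad \text{in } M_k \otimes_{S_k} Q .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\begin{lemma}
\label{lem:duality}
Suppose that $U$ is $k$-smooth.
\begin{enumerate}
\item There is an exact sequence of $S_k$-modules
\[
0 \longrightarrow S_k \xrightarrow{\;1 \mapsto \delta\;} M_k
\xrightarrow{\;\;r\;\;} \HH_T^\bullet(U;k),
\qquad \text{with } r(\mu) = 1 .
\]
\item The point $x$ is $k$-smooth if and only if $M_k$ is free over $S_k$
with basis $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\mu$ as a morphism $\uk_X[2n] \to \omega_X$ in $D_T^b(X;k)$, and let
$C$ be its cone. On stalks at $y$ this morphism is the map
$k \to \HH_\bullet(X, X \setminus \{y\};k)$ given by the local fundamental
class. In a triangulation with $y$ as a vertex, that class is the sum of the
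oriented $2n$-simplices containing $y$. So the map is split injective: take
the coefficient of one simplex. Thus $C_y = 0$ if and only if $y$ is
$k$-smooth.

In particular $C|_U = 0$. This identifies $\HH_T^\bullet(U,\omega_U)$ with
$\HH_T^\bullet(U;k)$, and $\mu|_U$ with $1$. Now (1) is part of the long
exact sequence for $X = \{x\} \sqcup U$. Its first map is injective because
$\delta$ is non-zero in $M_k \otimes_{S_k} Q$.

On equivariant cohomology our morphism induces the Poincar\'e duality map
$S_k = \HH_T^\bullet(X;k) \to M_k$, $s \mapsto s\mu$. So $\mu$ is a basis if
and only if $\HH_T^\bullet(X,C) = 0$. If $C_x = 0$ then $C = 0$ and this
holds. Otherwise, let $j$ be minimal with $\HH^j(C_x) \neq 0$. As $C$ is
supported at $x$ and $BT$ is simply connected,
\[
\HH_T^j(X,C) = \HH^0\bigl(BT; \HH^j(C_x)\bigr) = \HH^j(C_x) \neq 0 .
\]
This proves (2).
\end{proof}

\begin{proposition}
\label{prop:ann}
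Suppose that $U$ is $k$-smooth and that $M_k$ is torsion-free over $S_k$.
Then $f_x$ generates the annihilator of $M_k / S_k\mu$. In particular, $x$
is $k$-smooth if and only if $f_x$ is a unit of $S_k$.
\end{proposition}

\begin{proof}
As $M_k$ is torsion-free, \eqref{eq:def} gives $\pi\mu = f_x\delta$ in
$M_k$. Applying $r$, we find that $\pi \cdot 1 = 0$ in the $S_k$-algebra
$\HH_T^\bullet(U;k)$. So $\pi$ kills this algebra, and
$\pi M_k \subset \ker r = S_k\delta$. Therefore
\[
\pi f_x M_k \subset S_k f_x\delta = \pi S_k\mu ,
\]
and cancelling $\pi$ gives $f_x M_k \subset S_k\mu$.

Conversely, if $g M_k \subset S_k\mu$ then $g\delta = s\mu$ for some
$s \in S_k$. Multiplying by $\pi$ gives $g\pi = s f_x$. The elements $f_x$
and $\pi$ remain coprime in the localisation $S_k$ of $S$, so $f_x$ divides
$g$.

Thus $f_x$ is a unit if and only if $M_k = S_k\mu$. Since $\mu$ is not a
torsion element, the last assertion follows from Lemma \ref{lem:duality}(2).
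\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both sides imply that $x$ is rationally smooth, so we assume this. Then
$M_\QM$ is free over $S_\QM$ by Lemma \ref{lem:duality}(2).

Take $k = \ZM_{(p)}$. Neither $S_k$ nor $\HH_T^\bullet(U;k)$ has
$p$-torsion, so by Lemma \ref{lem:duality}(1) neither has $M_k$. Hence $M_k$
embeds in $M_k[1/p] = M_\QM$, and is torsion-free over $S_k$. By Proposition
\ref{prop:ann}, $x$ is $p$-smooth if and only if $f_x \in S$ is a unit of
$S_k$, that is, an integer prime to $p$.
\end{proof}

\begin{remark}
If $X$ is rationally smooth, then Proposition \ref{prop:ann} with $k = \QM$
shows that $f_x$ is automatically an integer. This gives the theorem in the
form \cite[Theorem 6.1]{JW}.
\end{remark}

\begin{remark}
The step which we have avoided is a delicate one. In \cite[Lemma 6.10]{JW}
a basis of the character lattice is said to be a regular sequence for the
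$p$-adic Borel--Moore homology because this module embeds in a polynomial
ring over $\QM_p$. Such an embedding is not enough by itself. For the ideal
$I = (p,e_1,e_2)$ of $\ZM_p[e_1,e_2]$, the class of $e_1$ in $I/e_1I$ is
non-zero and is killed by $e_2$. A proof of regularity is given in
\cite[Sections 3 and 4]{GGL}.
\end{remark}

\section{Proof of Theorem \ref{thm:subtori}}
\label{sec:subtori}

In the proof above, the rational smoothness of $x$ served only to make
$M_\QM$ torsion-free. So Theorem \ref{thm:subtori} follows from the next
proposition, in which $p$ plays no role. The use of the quotient $P$ comes
from Brion's proof of \cite[Theorem 18]{Brion}, and the reduction to subtori
of codimension one goes back to Chang and Skjelbred \cite{CS}. We quote the
following fact \cite[Theorem 14.1]{GKM}: for a torus acting on a projective
variety, the rational equivariant intersection cohomology is free over the
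equivariant cohomology of a point.

\begin{proposition}
\label{prop:subtori}
Suppose that $U$ is rationally smooth, and that $X^{T'}$ is irreducible and
rationally smooth for every subtorus $T'$ of codimension one. Then $M_\QM$
is torsion-free over $S_\QM$.
\end{proposition}

\begin{proof}
We may assume that $n > 0$ and that the contracting cocharacter $\lambda$ is
injective. Put $\overline T = T/\lambda(\CM^*)$ and
$\overline S = \HH_{\overline T}^\bullet(\mathrm{pt};\QM) \subset S_\QM$.
The projective variety $P = U/\lambda(\CM^*)$ is covered by finite quotients
of the varieties $\{g = 1\}$, where $g \in \CM[X]$ is homogeneous of
non-zero degree for $\lambda$. These varieties are rationally smooth, as the
action map $\CM^* \times \{g = 1\} \to U$ is \'etale. So $P$ is rationally
smooth, and its cohomology agrees with its intersection cohomology. Since
$\lambda(\CM^*)$ has finite stabilisers on $U$, we conclude that
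\[
\HH_T^\bullet(U;\QM) = \HH_{\overline T}^\bullet(P;\QM)
\quad \text{is free over } \overline S .
\]

Suppose that $h \in M_\QM$ is a non-zero torsion element. By \eqref{eq:loc}
with $T' = T$, it is killed by a product of non-trivial characters.
Replacing $h$ by a non-zero multiple, we may assume that $\chi h = 0$ for
one non-trivial character $\chi$. The kernel of $r$ is free, so
$r(h) \neq 0$, and no non-zero element of $\overline S$ kills $h$. In
particular $\chi \notin \overline S$. Hence
$S_\QM = \overline S \oplus \chi S_\QM$, and the annihilator of $h$ is
exactly the prime ideal $(\chi)$.

Thus $h$ gives a non-zero torsion element in the localisation of $M_\QM$ at
$(\chi)$. Let $T'$ be the identity component of $\ker\chi$. By
\eqref{eq:loc}, this localisation is also that of
$\HH_T^\bullet(X^{T'},\omega_{X^{T'}})$, which is free by Lemma
\ref{lem:duality}(2) applied to $X^{T'}$. This is a contradiction.
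\end{proof}

\begin{remark}
Propositions \ref{prop:subtori} and \ref{prop:ann}, with $k = \QM$, also
reprove the rational criterion: under the hypotheses of Proposition
\ref{prop:subtori}, $x$ is rationally smooth if and only if $f_x$ is a
non-zero constant.
\end{remark}

\section{The case of Schubert varieties}
\label{sec:schubert}

For completeness we derive the application made in \cite{JW}. Let $G$ be a
semisimple group with Borel subgroup $B$, maximal torus $T \subset B$,
opposite Borel subgroup $B^-$, roots $\Phi^+ \sqcup \Phi^-$ and Weyl group
$W$. Numerators depend on the character lattice, and as in \cite{GGL} we
take $G$ to be adjoint. Put $C_y = ByB/B$ and $X_z = \overline{C_z}$. For
$y \le z$ in $W$, let $f_{y,z}$ be the numerator of $e_yX_z$ in lowest
terms.

The slice $N = X_z \cap B^-yB/B$ is an irreducible affine $T$-variety with
attractive fixed point $y$. It is closed in a $T$-module with weights
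$\Phi^- \cap y\Phi^-$, and $N \setminus \{y\}$ meets only the cells $C_w$
with $y < w \le z$. An open neighbourhood of $y$ in $X_z$ is equivariantly
isomorphic to $C_y \times N$ \cite{KL}. Fiebig and Williamson proved that if
$N \setminus \{y\}$ is $p$-smooth, then
$\HH_T^\bullet(N \setminus \{y\};\ZM)$ has no $p$-torsion
\cite[Corollary 8.10]{FW}.

\begin{theorem}[Juteau--Williamson]
A fixed point $x \le z$ has a $p$-smooth open neighbourhood in $X_z$ if and
only if $f_{y,z}$ is an integer prime to $p$ whenever $x \le y \le z$.
\end{theorem}

\begin{proof}
We first check that $f_{y,z}$ is also the numerator of $e_yN$. One obtains
$e_yX_z$ by dividing $e_yN$ by the roots $\alpha \in \Phi^+ \cap y\Phi^-$,
which are irreducible in $S$. Let $\nu$ be a cocharacter which is positive
on $\Phi^-$. Each such $\alpha$ has opposite signs on $\nu$ and $y\nu$,
while the roots in $\Phi^- \cap y\Phi^-$ are positive on both. So $\alpha$
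vanishes on a cocharacter on which all tangent weights of $N$ are positive.
At such a cocharacter $e_yN$ is defined and non-zero
\cite[Section 4.4]{BrionChow}. Hence $\alpha$ does not divide its numerator.

By $B$-invariance, $x$ has a $p$-smooth neighbourhood if and only if every
$y \in [x,z]$ is a $p$-smooth point. Suppose that all $w$ with $y < w \le z$
are $p$-smooth. Then $N \setminus \{y\}$ is $p$-smooth, so its equivariant
cohomology has no $p$-torsion. No two negative roots are proportional, so
$N^{T'}$ is a point or a line whenever $T'$ has codimension one. By Theorem
\ref{thm:subtori}, $y$ is $p$-smooth in $N$, or equivalently in $X_z$, if
and only if $f_{y,z}$ is an integer prime to $p$. Descending induction on
$y$ finishes the proof.
\end{proof}

\section{Two surfaces}

We end with an illustration of Proposition \ref{prop:ann} and with the
counterexample promised in the introduction. In both we use the following
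case of \cite[Lemma 16]{Brion}: if $X$ admits a finite equivariant
surjection of degree $d$ onto a $T$-module with non-zero weights
$\chi_1, \dots, \chi_n$, then $e_xX = d/(\chi_1 \cdots \chi_n)$.

\subsection{A Kleinian singularity}
Let $X = \{uv = w^m\} \subset \CM^3$. Let $T = (\CM^*)^2$ act on $\CM^3$
with weights $\alpha$, $m\gamma - \alpha$ and $\gamma$, where
$\alpha, \gamma$ is a basis of the character lattice. Projection to $(u,v)$
gives $f_x = m$. On the other hand, the link of $x = 0$ is a lens space, so
for $k = \ZM$ the stalk $C_x$ in the proof of Lemma \ref{lem:duality} has
$\ZM/m$ as its only cohomology group. Hence
$M_\ZM/S\mu \cong \HH_T^\bullet(X,C) \cong S/(m)$, whose annihilator is
indeed $(f_x)$.

\subsection{A cone over an elliptic curve}
\label{sec:elliptic}
Let
\[
X = \{u^2 + v^3 + w^6 = 0\} \subset \CM^3 ,
\]
and let $T = \CM^*$ act with weights $3\chi$, $2\chi$ and $\chi$, where
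$\chi$ is the identity character. The origin $x$ is attractive. It is the
only singular point of this hypersurface, so $X$ is normal and $U$ is
smooth. Projection to $(v,w)$ has degree $2$, whence
\[
e_xX = \frac{2}{2\chi \cdot \chi} = \frac{1}{\chi^2}
\qquad \text{and} \qquad f_x = 1 .
\]
Each point of $U$ has at least two non-zero coordinates, and $3$, $2$, $1$
are pairwise coprime, so $T$ acts freely on $U$. The quotient $E$ is the
smooth completion of the curve $u^2 + v^3 + 1 = 0$, which has genus one.
Thus $\HH_T^\bullet(U;\ZM) = \HH^\bullet(E;\ZM)$ is torsion-free. However,
over any field the Gysin sequence embeds $\HH^1(E) \neq 0$ in
$\HH^1(U) \cong \HH^2(X,U)$. So $x$ is neither rationally smooth nor
$p$-smooth for any $p$. Rational smoothness therefore cannot be dropped from
the right-hand side of Theorem \ref{thm:main}.

\end{document}
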